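\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm I}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{The support of polynomials in free variables with multi-cut laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

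\begin{document}

\begin{abstract}
We consider a self-adjoint $N\times N$ matrix polynomial in free variables whose laws are supported on $n_1,\dots,n_k$ disjoint compact intervals, and prove that its spectrum has finitely many connected components. Their number is at most $Nn_1^{r_1}\cdots n_k^{r_k}$, where $r_j$ is the rank of a Hermitian matrix formed from the coefficients of the polynomial. No regularity of the laws is needed, and the masses of the intervals do not enter. This follows from a finer bound for rational functions, which we show to be attained for all values of its parameters, and by a polynomial in the semidefinite case. The proof carries the analysis of subordination functions on the real line by Moreillon and Schnelli~\cite{MS} over to the matrix-valued setting.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The joint distribution of freely independent self-adjoint variables $x_1,\dots,x_k$ is determined by their individual laws $\mu_1,\dots,\mu_k$. Every self-adjoint non-commutative polynomial $P$ therefore defines an operation on probability measures, which sends $\mu_1,\dots,\mu_k$ to the law of $P(x_1,\dots,x_k)$. The simplest instance is the free additive convolution. In general the resulting law is only given implicitly, by a fixed point equation for matrices~\cite{BMS}. Its atoms are nevertheless well understood~\cite{SS,ACSY}.

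This paper concerns its support, which is the spectrum of $P(x_1,\dots,x_k)$. Suppose that the support of $\mu_j$ has $n_j<\infty$ connected components. Must the spectrum of the polynomial have finitely many components, and if so, how many? For classically independent variables, a scalar polynomial has at most $n_1\cdots n_k$ of them. For arbitrary non-commuting variables there is no bound at all: the almost Mathieu operator is a sum of two elements of an irrational rotation algebra with connected spectra, and its spectrum is a Cantor set~\cite{AJ}.

For the sum of two free variables, Bao, Erd\H{o}s and Schnelli~\cite{BES} proved that the support is connected when both laws are one-cut measures of Jacobi type. Moreillon and Schnelli~\cite{MS} obtained fewer than $2n_1n_2$ components for multi-cut measures of Jacobi type, and Belinschi, Bercovici and Ho~\cite{BBH} removed the regularity assumption. For general polynomials, finiteness is known under algebraic or arithmetic conditions. An $N\times N$ polynomial in semicircular variables has at most $N$ components~\cite{PV,HST}. If the Cauchy-Stieltjes transforms of the $\mu_j$ are algebraic, finiteness follows from the work of Anderson~\cite{And}. Finally, the $K$-theory of free products~\cite{Ger1,Ger2} places the spectral mass to the left of any gap, suitably normalized, in the group generated by the masses of the components of the $\mu_j$. If these masses are rational, this gives a bound proportional to their common denominator. If one of them is irrational, the group is dense and no bound results. To our knowledge, finiteness has remained open for general polynomials and general multi-cut laws.

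We settle this question. Theorem~\ref{thm:poly} bounds the number of components for every polynomial and all compactly supported laws, in terms of the $n_j$ and the signatures of $k$ matrices of coefficients. Theorems~\ref{thm:sharp} and~\ref{thm:rat} describe cases of equality. For rational functions they determine the maximal number of components exactly.

Our starting point is the idea of~\cite{MS} to follow the subordination functions along the real line. In a gap of $\mu_1\boxplus\mu_2$, these functions are real and avoid the supports of the initial measures, so the gap can be described by their positions. They diverge only at zeroes of a Cauchy-Stieltjes transform. Each divergence makes one of them travel again across gaps that it has already visited, and this creates new components.

After linearization, a polynomial has subordination functions $\omega_j$ with values in matrices. They diverge in a gap only at zeroes of the determinant of the matrix-valued Cauchy-Stieltjes transform. The position of $\omega_j$ is replaced by the number of negative eigenvalues of a pencil $a_jt-\omega_j$, as $t$ ranges over the support of $\mu_j$. A divergence need no longer affect all directions, and we do not count divergences as in~\cite{MS}. We prove instead that the positions determine the mass to the left of the gap up to an integer. The identity behind this is an analogue of the band mass formula of Alt, Erd\H{o}s and Kr\"uger~\cite{AEK} for the Dyson equation. Its proof is modeled on the proof of gap labelling on trees by Banks, Breuer, Garza-Vargas, Seelig and Simon~\cite{BBGSS}. For the extremal examples we iterate the repeated crossings seen in~\cite{MS}: whenever one subordination parameter passes a heavy atom, the others are thrown back and pass the lighter atoms again.

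The results have a direct meaning for random matrices. If deterministic Hermitian matrices converge strongly and are conjugated by independent Haar unitaries, the spectrum of a self-adjoint polynomial in them converges to that of the free model~\cite{CM}. We thus bound the number of clusters that its eigenvalues can form in the limit.

\medskip
\textit{Organization of the paper:} The rest of this section contains the statements. Section~\ref{sec:prelim} collects facts on gap labels, linearization and subordination. In Section~\ref{sec:gaps} we study the subordination functions in a gap. The upper bounds are proved in Section~\ref{sec:upper}, and the extremal examples are constructed in Section~\ref{sec:lower}.

\medskip
\textit{Notation:} We work in a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$. On $M_d(\mathcal M)=M_d(\C)\otimes\mathcal M$ we use the expectation $\E:=\mathrm{id}\otimes\tau$ and the unnormalized trace $\Tr\otimes\tau$, and we identify $a\in M_d(\C)$ with $a\otimes1$. Invertible always means boundedly invertible. For $Y=Y^*\in M_d(\mathcal M)$, we write $\I(Y)$ for the number of connected components of $\spec(Y)$, and we call
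\[
\ind(Y):=(\Tr\otimes\tau)\big(1_{(-\infty,0)}(Y)\big)\in[0,d]
\]
the index of $Y$. The upper half-plane is $\C^+$, and $c^\pm:=\max(\pm c,0)$ for $c\in\R$.

\subsection{The results on polynomials}

\begin{assumption}\label{ass}
The variables $x_1,\dots,x_k\in\mathcal M$ are self-adjoint and freely independent. The support of the law $\mu_j$ of $x_j$ is a union of $n_j$ disjoint compact intervals, which may be single points.
\end{assumption}

We write $x=(x_1,\dots,x_k)$. Let $P=\sum_uP_u\,u$ be a polynomial in non-commuting indeterminates $t_1,\dots,t_k$, where $u$ runs over words and $P_u\in M_N(\C)$. Denoting the reversed word by $u^*$, we call $P$ self-adjoint if $P_{u^*}=(P_u)^*$ for all $u$. In that case the block matrix
\begin{equation}\label{eq:H}
H_j(P):=\big(P_{u^*t_jv}\big)_{u,v},
\end{equation}
indexed by all words including the empty one, is Hermitian and has finitely many non-zero entries. For integers $n\ge1$ and $p,q\ge0$, set
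\[
\mathcal K(n;p,q):=\Big\{c\in\Z^{n-1}:\ \sum_ic_i^+\le p,\ \sum_ic_i^-\le q\Big\},\qquad K(n;p,q):=|\mathcal K(n;p,q)|.
\]
Every element of $\mathcal K(n;p,q)$ is a sum of $p$ vectors minus a sum of $q$ vectors, each of which is zero or a standard basis vector. Hence $K(n;p,q)\le n^{p+q}$. Moreover $K(1;p,q)=1$ and $K(n;p,0)=\binom{n-1+p}{p}$.

\begin{theorem}\label{thm:poly}
Let $x$ satisfy Assumption~\ref{ass} and let $P$ be a self-adjoint $N\times N$ matrix polynomial. Suppose that $H_j(P)$ has at most $p_j$ positive and at most $q_j$ negative eigenvalues, and put $r_j:=p_j+q_j$. Then
\begin{equation}\label{eq:main}
\I\big(P(x)\big)\le N\prod_{j=1}^kK(n_j;p_j,q_j)\le N\,n_1^{r_1}\cdots n_k^{r_k}.
\end{equation}
\end{theorem}

For $N=1$, the rank of $H_j(P)$ is at most the total number of occurrences of $t_j$ in the monomials of $P$. For $t_1+t_2$ both ranks equal one, so \eqref{eq:main} contains the general estimate of~\cite{MS,BBH}. For the anticommutator $t_1t_2+t_2t_1$ we have $p_j=q_j=1$, and the bound is $(n_1^2-n_1+1)(n_2^2-n_2+1)$.

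A variable with connected spectrum contributes the factor one to \eqref{eq:main}, however it enters the polynomial. The next theorem thus says that the first inequality is optimal when $q_j=0$.

\begin{theorem}\label{thm:sharp}
Let $N,n_1,\dots,n_k\ge1$ and $r_1,\dots,r_k\ge0$ be integers. There are free self-adjoint variables $x_1,\dots,x_{k+2}$ and a self-adjoint $N\times N$ matrix polynomial $P$ in $k+2$ indeterminates such that
\begin{enumerate}[label=(\roman*)]
\item the law of $x_j$ consists of $n_j$ atoms for $j\le k$, while $x_{k+1}$ and $x_{k+2}$ are uniformly distributed on $[0,1]$;
\item $H_j(P)$ is positive semidefinite of rank at most $r_j$ for $j\le k$;
\item $\I\big(P(x_1,\dots,x_{k+2})\big)=N\prod_{j=1}^k\binom{n_j-1+r_j}{r_j}$.
\end{enumerate}
\end{theorem}

Since $\binom{n-1+r}{r}\ge n^r/r!$, none of the exponents in \eqref{eq:main} can be lowered, even for scalar polynomials. Finiteness also holds for normal variables, and in particular for unitaries.

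\begin{corollary}\label{cor:normal}
Let $x_1,\dots,x_k\in\mathcal M$ be $*$-free normal variables whose spectra have $n_1,\dots,n_k$ connected components. Let $y$ be a self-adjoint $N\times N$ matrix polynomial in their real and imaginary parts, and let $r_j$ be the sum of the ranks of the two matrices \eqref{eq:H} belonging to $\operatorname{Re}x_j$ and $\operatorname{Im}x_j$. Then $\I(y)\le N\prod_j(2r_j+1)^{n_j-1}$.
\end{corollary}

\subsection{The results on rational functions}

Let $a_0,\dots,a_k\in M_d(\C)$ be Hermitian and decompose the associated pencil as
\[
L(x):=a_0\otimes1+\sum_{j=1}^ka_j\otimes x_j=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix},
\]
where $L_{11}$ has size $N$. If $L_{22}$ is invertible, we say that $L$ \emph{realizes} the variable
\begin{equation}\label{eq:real}
y:=L_{11}-L_{12}L_{22}^{-1}L_{21}\in M_N(\mathcal M).
\end{equation}
Every self-adjoint rational expression that is defined at $x$ has such a realization~\cite{HMS}.

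\begin{theorem}\label{thm:rat}
Let $N,n_j\ge1$ and $p_j,q_j\ge0$ be integers, $1\le j\le k$.
\begin{enumerate}[label=(\roman*)]
\item Let $x$ satisfy Assumption~\ref{ass}. Suppose that $y\in M_N(\mathcal M)$ is realized by a pencil in which $a_j$ has at most $p_j$ positive and at most $q_j$ negative eigenvalues, for $1\le j\le k$. Then
\begin{equation}\label{eq:rat}
\I(y)\le N\prod_{j=1}^kK(n_j;p_j,q_j).
\end{equation}
\item Equality holds in \eqref{eq:rat} for some free variables $x_1,\dots,x_{k+2}$ with laws as in Theorem~\ref{thm:sharp}(i), and some pencil in these variables whose coefficients $a_1,\dots,a_k$ are as in (i).
\end{enumerate}
\end{theorem}

\begin{remark}
The extremal functions depend on the $n_j$, and we do not claim that \eqref{eq:main} is optimal for each individual polynomial. We also do not know whether equality can always be reached by a polynomial when $p_jq_j>0$ for some $j$.
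\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The index and the gap labels}

For $Y=Y^*\in M_d(\mathcal M)$, we define the set of gap labels
\[
\Lambda(Y):=\big\{\ind(Y-E):\ E\in\R\setminus\spec(Y)\big\}\cap[0,d).
\]

\begin{lemma}\label{lem:index}
\begin{enumerate}[label=(\roman*)]
\item The index is locally constant on the invertible self-adjoint elements of $M_d(\mathcal M)$.
\item Let $Y=(Y_{ij})_{i,j=1}^2$ be a self-adjoint block matrix with $Y_{22}$ invertible, and let $Y':=Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}$. Then $Y$ is invertible if and only if $Y'$ is, and in that case $\ind(Y)=\ind(Y')+\ind(Y_{22})$.
\item If one of $\I(Y)$ and $|\Lambda(Y)|$ is finite, then they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $1_{(-\infty,0)}(Y)$ is norm continuous in the invertible self-adjoint element $Y$, and projections at distance less than one are unitarily equivalent. This gives (i). For (ii), consider the path
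\[
\begin{pmatrix}1&sY_{12}Y_{22}^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}Y'&0\\0&Y_{22}\end{pmatrix}
\begin{pmatrix}1&0\\sY_{22}^{-1}Y_{21}&1\end{pmatrix},\qquad 0\le s\le1,
\]
from $Y'\oplus Y_{22}$ to $Y$, and use (i). For (iii), note that $\ind(Y-E)$ is constant on each component of $\R\setminus\spec(Y)$. As $\tau$ is faithful, different components give different values, and $d$ is the value on the rightmost one. Finally, a non-empty compact subset of $\R$ has $n$ components exactly when its complement has $n+1$.
\end{proof}

\subsection{Linearization}

To obtain the right exponents, we need a linearization whose coefficients have the smallest possible rank. We use the classical Hankel construction of a minimal realization~\cite{Fli}, in its symmetric form; see~\cite{HMV}. The proof is included to keep track of the signatures.

\begin{lemma}\label{lem:lin}
Let $P$ be a self-adjoint $N\times N$ matrix polynomial. There is a Hermitian pencil that realizes $P(x)$ for every self-adjoint tuple $x$, and in which $a_j$ has the same numbers of positive and of negative eigenvalues as $H_j(P)$, for $1\le j\le k$.
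\end{lemma}

\begin{proof}
On the polynomials with coefficients in $\C^N$, consider the Hermitian form
\[
[f,g]:=\sum_{u,v}f_u^*P_{u^*v}\,g_v.
\]
We have $[t_jf,g]=[f,t_jg]$, and the latter form has the matrix $H_j(P)$. The radical of $[\cdot,\cdot]$ is therefore invariant under left multiplication by $t_j$. It contains all monomials of degree larger than $\deg P$, so the quotient by the radical has finite dimension.

Choose a basis of the quotient. The form is then given by an invertible Hermitian matrix $J$, and left multiplication by $t_j$ is given by a matrix $T_j$. The matrix $JT_j$ is Hermitian, with the same numbers of positive and of negative eigenvalues as $H_j(P)$. Let $\iota$ send a vector of $\C^N$ to the class of the corresponding constant polynomial. For every word $u$ we have $\iota^*J\,u(T)\,\iota=P_u$, and $u(T)=0$ if $u$ is longer than $\deg P$. Thus $1-\sum_jT_j\otimes x_j$ has the inverse $\sum_uu(T)\otimes u(x)$. We take
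\[
L_{11}:=0,\qquad L_{21}=L_{12}^*:=J\iota,\qquad L_{22}:=-J\Big(1-\sum_jT_j\otimes x_j\Big).
\]
Then $L_{22}$ is invertible and \eqref{eq:real} equals $\sum_uP_u\otimes u(x)=P(x)$.
\end{proof}

\subsection{Matrix-valued subordination}\label{sec:sub}

Let $\mathcal A_1,\mathcal A_2\subset\mathcal M$ be free unital von Neumann subalgebras, and let $X_j=X_j^*\in M_d(\mathcal A_j)$. Then $X_1$ and $X_2$ are free with amalgamation over $M_d(\C)$ with respect to $\E$. Let $\E_j$ be the trace-preserving conditional expectation onto the von Neumann algebra generated by $M_d(\C)$ and $X_j$. With $X:=X_1+X_2$, the functions
\[
G(z):=(X-z)^{-1},\qquad G_j(z):=\E_j[G(z)],\qquad m(z):=\E[G(z)]=\E[G_j(z)]
\]
are analytic on $\C\setminus\spec(X)$. We use the following theorem of Voiculescu, which extends the scalar result of Biane~\cite{Bia}.

\begin{proposition}[Theorem 3.8 in \cite{Voi}]\label{prop:sub}
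There are analytic functions $\omega_1,\omega_2:\C^+\to M_d(\C)$ with positive definite imaginary parts such that
\begin{equation}\label{eq:sub}
G_j(z)=\big(X_j-\omega_j(z)\big)^{-1},\qquad z\in\C^+,\quad j=1,2.
\end{equation}
\end{proposition}

\section{The gaps of $X_1+X_2$}\label{sec:gaps}

We keep the setting of Subsection~\ref{sec:sub}. For $z\in\C^+$, the matrix $m(z)$ has positive definite imaginary part and is therefore invertible. Since $\C\setminus\spec(X)$ is connected, the set
\[
\mathcal Z:=\big\{E\in\R\setminus\spec(X):\ \det m(E)=0\big\}
\]
is discrete in $\R\setminus\spec(X)$. We first localize the subordination functions outside of $\mathcal Z$. This is the matrix counterpart of the localization in~\cite[Section 4]{MS}.

\begin{lemma}\label{lem:real}
Let $E\in\R\setminus(\spec(X)\cup\mathcal Z)$ and $j\in\{1,2\}$. Then $\omega_j$ extends analytically to a neighborhood of $E$, the matrix $\omega_j(E)$ is Hermitian, and $X_j-\omega_j(E)$ is invertible. Moreover
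\begin{equation}\label{eq:sum}
m(z)^{-1}=z-\omega_1(z)-\omega_2(z),\qquad z\in\C^+.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, we have on $\C^+$ that
\begin{equation}\label{eq:omega}
\E[X_jG]=\E[X_jG_j]=1+\omega_jm.
\end{equation}
Summing over $j$ and using $\E[XG]=1+zm$ gives \eqref{eq:sum}. By \eqref{eq:omega}, $\omega_j=(\E[X_jG]-1)m^{-1}$, and the right side is analytic near $E$. The identities $(X_j-\omega_j)G_j=G_j(X_j-\omega_j)=1$ hold at $E$ by continuity. Thus $X_j-\omega_j(E)$ is the inverse of the self-adjoint operator $G_j(E)$, which proves the remaining claims.
\end{proof}

Next we show that the label of the gap can be read off from the subordination functions.

\begin{proposition}\label{prop:index}
For every $E\in\R\setminus(\spec(X)\cup\mathcal Z)$,
\begin{equation}\label{eq:index}
\ind(X-E)=\ind\big(X_1-\omega_1(E)\big)+\ind\big(X_2-\omega_2(E)\big)-\ind\big(m(E)\big).
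\end{equation}
\end{proposition}

\begin{proof}
Take the branch of the logarithm with argument in $(-3\pi/2,\pi/2)$. The functional $\mathcal L(Y):=(\Tr\otimes\tau)(\log Y)$ is analytic on the open set of $Y\in M_d(\mathcal M)$ whose spectrum avoids $\ii[0,\infty)$. This set contains all $Y$ with negative definite imaginary part. It also contains all invertible self-adjoint $Y$, for which
\begin{equation}\label{eq:imlog}
\operatorname{Im}\mathcal L(Y)=-\pi\ind(Y).
\end{equation}
The Cauchy integral formula and the trace property give $\mathcal L(Y)'=(\Tr\otimes\tau)(Y^{-1}Y')$ along any analytic family $Y(z)$ in this set. For $z\in\C^+$, define
\[
\Phi(z):=\mathcal L(X-z)+\mathcal L\big(m(z)^{-1}\big)-\mathcal L\big(X_1-\omega_1(z)\big)-\mathcal L\big(X_2-\omega_2(z)\big).
\]
All four arguments have negative definite imaginary part. By \eqref{eq:sub} and \eqref{eq:sum},
\[
\Phi'=-\Tr m+\Tr\big(m(1-\omega_1'-\omega_2')\big)+\Tr(m\omega_1')+\Tr(m\omega_2')=0.
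\]
Let $z=\ii\eta$ and $\eta\to\infty$. Then $-zG(z)\to1$ in norm, and hence also $-zG_j(z)\to1$ and $-zm(z)\to1$. Each of the four arguments is thus $-\ii\eta(1+o(1))$, and $\mathcal L$ takes the value $d\log(-\ii\eta)+o(1)$ on it. We conclude that $\Phi=0$ on $\C^+$.

As $z\to E$, the four arguments converge to invertible self-adjoint elements, by Lemma~\ref{lem:real}. Taking imaginary parts and using \eqref{eq:imlog} gives \eqref{eq:index}, since $m(E)$ and its inverse have the same index.
\end{proof}

The last term in \eqref{eq:index} is an integer. This allows us to iterate without keeping track of the points of $\mathcal Z$.

\begin{corollary}\label{cor:split}
Let $\mathcal A_1,\dots,\mathcal A_k\subset\mathcal M$ be free unital von Neumann subalgebras. Let $X_j\in M_d(\mathcal A_j)$ and $a\in M_d(\C)$ be self-adjoint, and suppose that $a+\sum_jX_j$ is invertible. Then there are Hermitian $w_1,\dots,w_k\in M_d(\C)$ such that every $X_j-w_j$ is invertible and
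\[
\ind\Big(a+\sum_{j=1}^kX_j\Big)\in\Z+\sum_{j=1}^k\ind(X_j-w_j).
\]
\end{corollary}

\begin{proof}
For $k=1$ take $w_1=-a$. For $k\ge2$, apply Lemma~\ref{lem:real} and Proposition~\ref{prop:index} to the two summands $X_1$ and $a+X_2+\dots+X_k$, at a point $E\notin\mathcal Z$ in the same gap as $0$. Put $w_1:=\omega_1(E)$, and apply the induction hypothesis to the invertible operator $a-\omega_2(E)+X_2+\dots+X_k$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

We have no control over the matrices $w_j$ in Corollary~\ref{cor:split}. None is needed, because a pencil in one variable can only have finitely many indices.

\begin{lemma}\label{lem:pencil}
Let $x_1=x_1^*\in\mathcal M$ have a law $\mu$ whose support has $n$ components, and let $F_1,\dots,F_{n-1}$ be the values of the distribution function of $\mu$ on the bounded gaps. Let $a,w\in M_d(\C)$ be Hermitian, where $a$ has at most $p$ positive and at most $q$ negative eigenvalues. If $a\otimes x_1-w$ is invertible, then for some $c\in\mathcal K(n;p,q)$,
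\[
\ind(a\otimes x_1-w)\in\Z+\sum_{i=1}^{n-1}c_iF_i.
\]
\end{lemma}

\begin{proof}
As $\mathcal K(n;p,q)$ increases with $p$ and $q$, we may assume that these are the exact numbers of positive and negative eigenvalues. Adding a small scalar to $w$, we can arrange that its compression to $\ker a$ is invertible, without changing the index. We then eliminate this block by Lemma~\ref{lem:index}(ii). This changes the index by an integer and leaves a pencil of the same form on the range of $a$. We may therefore assume that $a$ is invertible and $d=p+q$.

Let $\phi(t)$ be the number of negative eigenvalues of $at-w$, and let $\mathcal T$ be the set of real eigenvalues of $a^{-1}w$. Since $a\otimes x_1-w$ is invertible, $\mathcal T$ is disjoint from the support of $\mu$. The function $\phi$ is locally constant outside of $\mathcal T$, and it equals $p$ near $-\infty$ and $q$ near $+\infty$. For $\theta\in\mathcal T$ put $J_\theta:=\phi(\theta-)-\phi(\theta+)$. Only eigenvalues that vanish at $\theta$ can change sign there, so $|J_\theta|\le\dim\ker(a\theta-w)$. These kernels are eigenspaces of $a^{-1}w$. Hence
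\[
\sum_\theta|J_\theta|\le p+q,\qquad\sum_\theta J_\theta=p-q,
\]
which gives $\sum_\theta J_\theta^+\le p$ and $\sum_\theta J_\theta^-\le q$. Finally,
\[
\ind(a\otimes x_1-w)=\int\phi\,\mathrm d\mu=q+\sum_{\theta\in\mathcal T}J_\theta\,\mu\big((-\infty,\theta)\big).
\]
The points $\theta$ in the two unbounded gaps contribute integers. We let $c_i$ be the sum of the $J_\theta$ over the $i$-th bounded gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}(i) and of Theorem~\ref{thm:poly}]
Let $E\in\R\setminus\spec(y)$ and put $L_E:=L(x)-E(1_N\oplus0)$. By Lemma~\ref{lem:index}(ii), $L_E$ is invertible and
\begin{equation}\label{eq:shift}
\ind(y-E)=\ind(L_E)-\ind(L_{22}).
\end{equation}
We apply Corollary~\ref{cor:split} to $L_E$ with $X_j=a_j\otimes x_j$, and then Lemma~\ref{lem:pencil} to each $X_j-w_j$. Writing $F_{j,i}$ for the values of the distribution function of $\mu_j$ on its bounded gaps, we find $c_j\in\mathcal K(n_j;p_j,q_j)$ such that
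\[
\ind(y-E)\in\Z-\ind(L_{22})+\sum_{j=1}^k\sum_{i=1}^{n_j-1}c_{j,i}F_{j,i}.
\]
The number $\ind(L_{22})$ does not depend on $E$. Thus $\Lambda(y)$ lies in a union of at most $\prod_jK(n_j;p_j,q_j)$ cosets of $\Z$. Each coset has $N$ points in $[0,N)$, and \eqref{eq:rat} follows from Lemma~\ref{lem:index}(iii). Theorem~\ref{thm:poly} is the special case of the pencil in Lemma~\ref{lem:lin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
We linearize by Lemma~\ref{lem:lin}, and use \eqref{eq:shift} and Corollary~\ref{cor:split} with $X_j=a_j\otimes\operatorname{Re}x_j+a_j'\otimes\operatorname{Im}x_j$. The index of $X_j-w_j$ is the integral of
\[
\phi_j(\zeta):=\ind\big(a_j\operatorname{Re}\zeta+a_j'\operatorname{Im}\zeta-w_j\big)
\]
against the law of $x_j$. These matrices are invertible for $\zeta\in\spec(x_j)$, so $\phi_j$ is a constant integer on each component of $\spec(x_j)$. Any two of them differ by a matrix of rank at most $r_j$, so the values of $\phi_j$ differ by at most $r_j$. Subtracting the value on one component, we see that $\ind(X_j-w_j)$ takes at most $(2r_j+1)^{n_j-1}$ values modulo $\Z$. We conclude as before.
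\end{proof}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:rat}(ii)}\label{sec:lower}

We fix $N$ and $n_j,p_j,q_j$ for $1\le j\le k$. For Theorem~\ref{thm:sharp} we take $p_j=r_j$ and $q_j=0$. Set
\[
K:=\prod_jK(n_j;p_j,q_j),\qquad M:=\sum_j(n_j-1),\qquad r:=\sum_j(p_j+q_j).
\]
By the upper bound, it suffices to produce $NK$ distinct labels. If $K=1$, the constant matrix $\diag(1,\dots,N)$ does this, so we assume that $K\ge2$.

The construction has three steps. We first prescribe real values of the subordination parameters, one vector for each label, and show that the corresponding spectral parameters increase. We then prove that each of these vectors gives an invertible operator with the expected index. In the last step we join the spectral parameters into a single real variable.

Throughout, we fix continuous functions $\chi_0,\dots,\chi_K\ge0$ on $[0,1]$ with pairwise disjoint supports and with integral one. Since $\chi_0$ is not constant, $\kappa:=\int\chi_0^2>1$. Therefore all entries of the matrix
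\[
S:=(\kappa-\delta_{ll'})_{l,l'=1}^r
\]
are strictly positive.

\subsection{The subordination parameters}

Partition $\{1,\dots,M\}$ into sets $\mathcal G_1,\dots,\mathcal G_k$ with $|\mathcal G_j|=n_j-1$. Let $\mathcal K$ be the set of $c\in\Z^M$ whose restriction to each $\mathcal G_j$ belongs to $\mathcal K(n_j;p_j,q_j)$, so that $|\mathcal K|=K$. We order $\mathcal K$ totally by declaring $c\prec c'$ if $c_g<c_g'$ for the largest $g$ with $c_g\ne c_g'$.

A \emph{channel} is a triple $(j,\sigma,i)$, where either $\sigma=1$ and $1\le i\le p_j$, or $\sigma=-1$ and $1\le i\le q_j$. We number the channels by $l=1,\dots,r$ and write them as $(j_l,\sigma_l,i_l)$. For $c\in\mathcal K$, list the elements $g\in\mathcal G_{j_l}$ in decreasing order, repeating each $(\sigma_lc_g)^+$ times. Let $g_l(c)$ be the $i_l$-th entry of this list, and let $g_l(c):=0$ if the list is shorter. By the definition of $\mathcal K$, every entry of every list is assigned to a channel.

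For a parameter $\lambda\ge2$, define
\[
C_0:=0,\qquad C_g:=\lambda^{3^g}\quad(1\le g\le M),\qquad \xi_g:=2C_g^2,\qquad\nu_j:=\sum_{g\in\mathcal G_j}C_g^3\,\delta_{C_g^2}.
\]
To $c\in\mathcal K$ we attach the vectors $w(c),m(c),m'(c),b(c)\in\R^r$ given by
\begin{gather*}
w_l(c):=\sigma_l\,\xi_{g_l(c)},\qquad m_l(c):=\int\frac{\nu_{j_l}(\mathrm dt)}{\sigma_lt-w_l(c)},\qquad m_l'(c):=\int\frac{\nu_{j_l}(\mathrm dt)}{(\sigma_lt-w_l(c))^2},\\
b(c):=w(c)-Sm(c),
\end{gather*}
and the number $\rho(c):=\sum_l\nu_{j_l}\big(\{t:\sigma_lt<w_l(c)\}\big)$. The relation $w=b+Sm$ will serve as a subordination equation with spectral parameter $b$.

\begin{lemma}\label{lem:chain}
For $\lambda$ sufficiently large, the following holds.
\begin{enumerate}[label=(\roman*)]
\item All entries of $Sm'(c)$ lie in $[0,1/4]$, for every $c\in\mathcal K$.
\item If $c\prec c'$, then $\rho(c)<\rho(c')$ and $b_l(c)<b_l(c')$ for every $l$.
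\end{enumerate}
\end{lemma}

\begin{proof}
All asymptotics refer to $\lambda\to\infty$. We have $|C_h^2-\xi_g|\ge C_h^2/2$ for $h\ge1$ and $g\ge0$. Hence $m_l'(c)\le4\sum_{h\ge1}C_h^{-1}=o(1)$, which proves (i).

Let $f_j(\xi):=\int(t-\xi)^{-1}\nu_j(\mathrm dt)$, so that $m_l(c)=\sigma_lf_{j_l}(\xi_{g_l(c)})$. For $g\in\mathcal G_j$,
\begin{equation}\label{eq:drop}
f_j(\xi_g)-f_j(0)=\sum_{h\in\mathcal G_j}\frac{C_h\,\xi_g}{C_h^2-\xi_g}=-2C_g\big(1+o(1)\big).
\end{equation}
Indeed, the term $h=g$ equals $-2C_g$, a term with $h<g$ has modulus at most $2C_h$, and a term with $h>g$ has modulus at most $4C_g^2/C_h\le4/C_g$.

Now let $c\prec c'$ and let $g$ be the largest coordinate in which they differ. Write $\Delta$ for the increment from $c$ to $c'$. The lists for $c$ and $c'$ have the same entries larger than $g$. Moreover $c_g^+\le(c_g')^+$ and $c_g^-\ge(c_g')^-$. Each channel is therefore of one of three kinds.
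\begin{enumerate}[label=(\alph*)]
\item $g_l(c)=g_l(c')\ge g$. Then $\Delta w_l=\Delta m_l=0$.
\item Both $g_l(c)$ and $g_l(c')$ are smaller than $g$. Then $|\Delta w_l|\le2C_{g-1}^2=o(C_g)$, and $\Delta m_l=o(C_g)$ by \eqref{eq:drop}.
\item Either $\sigma_l=1$ and $g_l(c)<g_l(c')=g$, or $\sigma_l=-1$ and $g_l(c')<g_l(c)=g$. In both cases $\Delta w_l>0$, and $\Delta m_l=-2C_g(1+o(1))$ by \eqref{eq:drop}.
\end{enumerate}
There are $c_g'-c_g\ge1$ channels of kind (c). Since all entries of $S$ are at least $\kappa-1>0$, we obtain for every $l$ that
\[
\Delta b_l=\Delta w_l-\sum_{l'}S_{ll'}\Delta m_{l'}\ge2(\kappa-1)C_g-o(C_g)>0.
\]
A channel of kind (c) increases $\rho$ by at least $C_g^3$, while a channel of kind (b) changes it by at most $\sum_{h<g}C_h^3=o(C_g^3)$. Thus $\Delta\rho>0$. As there are only finitely many pairs $c\prec c'$, this proves (ii).
\end{proof}

We fix such a $\lambda$ from now on. Note that the parameters $w_l$ are not monotone: a channel of kind (b) may move backwards. The drop in \eqref{eq:drop} makes this compatible with an increasing $b$.

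\subsection{The operator model}

Let $\beta$ be a large parameter. Let $d_1,\dots,d_k,e,e'$ be free self-adjoint variables generating $\mathcal M$, where $e$ and $e'$ are uniformly distributed on $[0,1]$ and $d_j$ has the law
\[
\big(1-\beta^{-2}\nu_j(\R)\big)\delta_0+\beta^{-2}\nu_j.
\]
Let $\mathcal A$ be the von Neumann algebra generated by the $d_j$, and let $\mathcal B$ be the one generated by $e$ and $e'$. The latter does not depend on $\beta$. With $\pi_j$ the support projection of $d_j$, and with the Haar unitary $U:=\exp(2\pi\ii e')$, we define the $r\times r$ matrices
\[
D:=\diag(\sigma_ld_{j_l}),\qquad\Pi:=\diag(\pi_{j_l}),\qquad B:=\big(U^l\chi_0(e)U^{-l'}-\delta_{ll'}\big)_{l,l'}.
\]
We identify vectors in $\R^r$ with diagonal matrices; thus $Sv$ stands for the diagonal matrix with entries $(Sv)_l$. By freeness, $\tau(U^lf(e)U^{-l'})=\delta_{ll'}\int f$ for continuous $f$. The matrix $(B+1)v(B+1)$ has the entries $(\sum_iv_i)\,U^l\chi_0(e)^2U^{-l'}$, and therefore
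\begin{equation}\label{eq:cov}
\E[B]=0,\qquad\E[BvB]=\kappa\sum_iv_i-v=Sv,\qquad v\in\R^r.
\end{equation}
The proof of the next lemma is an approximate version of the factorization by creation operators used by Haagerup~\cite{Haa} and Lehner~\cite{Leh}.

\begin{lemma}\label{lem:model}
Let $c\in\mathcal K$, and let $B'\in M_r(\mathcal B)$ be self-adjoint and independent of $\beta$, with $\E[B']=0$. For $\beta$ sufficiently large, the operator
\[
\Pi\big(D-b(c)-\beta B-B'\big)\Pi+(1-\Pi)
\]
is invertible and has index $\beta^{-2}\rho(c)$.
\end{lemma}

\begin{proof}
We omit the argument $c$. Error terms are in operator norm, as $\beta\to\infty$. The space $L^2(\mathcal M,\tau)$ is spanned by $1$ and the alternating products of centered elements of $\mathcal A$ and $\mathcal B$. Let $Q$ be the projection onto the closed span of the products whose first factor lies in $\mathcal B$, and let $Q^\perp:=1-Q$. By freeness, left multiplication by a centered element of $\mathcal A$ maps the range of $Q$ into that of $Q^\perp$, and a centered element of $\mathcal B$ maps the range of $Q^\perp$ into that of $Q$. Letting $Q$ act diagonally on $L^2(\mathcal M,\tau)^r$, we obtain
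\begin{equation}\label{eq:Q}
QYQ=\E[Y]\,Q\quad\text{for }Y\in M_r(\mathcal A),\qquad Q^\perp YQ^\perp=\E[Y]\,Q^\perp\quad\text{for }Y\in M_r(\mathcal B).
\end{equation}
In particular $\|\Pi Q\|^2=\|\E[\Pi]\|=O(\beta^{-2})$, and $Q^\perp BQ^\perp=Q^\perp B'Q^\perp=0$. Setting $\ell:=\beta\,\Pi QBQ^\perp\Pi$, we deduce that
\begin{equation}\label{eq:ell}
\Pi(\beta B+B')\Pi=\ell+\ell^*+O(\beta^{-1}).
\end{equation}
Let $Y=\Pi Y\Pi\in M_r(\mathcal A)$ be diagonal and self-adjoint, and let $v:=\beta^2\E[Y]$. By \eqref{eq:Q}, the identity $QBQ^\perp=BQ^\perp$ and \eqref{eq:cov},
\begin{equation}\label{eq:toeplitz}
\ell^*Y\ell=\Pi Q^\perp BvBQ^\perp\Pi=(Sv)\,\Pi Q^\perp\Pi.
\end{equation}

From here on all operators act on the range of $\Pi$. Let $G:=(D-w)^{-1}$, extended by zero on the kernel of $\Pi$. Its norm does not depend on $\beta$, and $\beta^2\E[G]=m$ and $\beta^2\E[G^2]=m'$. By \eqref{eq:toeplitz} and Lemma~\ref{lem:chain}(i),
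\[
\ell^*G\ell=Sm+O(\beta^{-2}),\qquad\|G\ell\|^2=\|\ell^*G^2\ell\|\le\tfrac14.
\]
For $0\le s\le1$, put $A_s:=\Pi\big(D-w+s^2Sm-s\beta B-sB'\big)\Pi$. Together with \eqref{eq:ell}, the last display gives, uniformly in $s$,
\[
(1-sG\ell)^*(D-w)(1-sG\ell)=D-w-s(\ell+\ell^*)+s^2\ell^*G\ell=A_s+O(\beta^{-1}).
\]
The left side has an inverse of norm at most $4\|G\|$. For large $\beta$, the operators $A_s+(1-\Pi)$ thus form a path of invertible self-adjoint elements of $M_r(\mathcal M)$. At $s=1$ this is the operator in the statement, because $b=w-Sm$. At $s=0$ its index is $\beta^{-2}\rho(c)$. Lemma~\ref{lem:index}(i) completes the proof.
\end{proof}

\subsection{The extremal functions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and of Theorem~\ref{thm:rat}(ii)]
Enumerate $\mathcal K$ as $c^1\prec\dots\prec c^K$ and write $b^i:=b(c^i)$. Choose $\beta_0>0$ such that $b^0_l:=-\beta_0<b^1_l$ for all $l$. By Lemma~\ref{lem:chain}(ii), we can define positive numbers
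\[
\gamma_{l0}:=\beta^{1/2},\qquad\gamma_{li}:=\big(b_l^i-b_l^{i-1}\big)^{1/2}\quad(1\le i\le K).
\]
Put $\beta_1:=\beta+\beta_0$. For $1\le i\le K$, let $Y^i\in M_r(\mathcal B)$ have the entries
\[
Y^i_{ll'}:=\sum_{h=0}^i\gamma_{lh}\gamma_{l'h}\,U^l\chi_h(e)U^{-l'}.
\]
The term $h=0$ gives $\beta(1+B)$. The remaining terms do not depend on $\beta$, and their sum has expectation $b^i+\beta_0$. Thus $Y^i=\beta_1+b^i+\beta B+B^i$, where $B^i$ satisfies the assumptions on $B'$ in Lemma~\ref{lem:model}. Set
\[
\widehat D:=\Pi(\beta_1+D)\Pi+(1-\Pi).
\]
By that lemma, we can fix $\beta>C_M^2$ so large that, for all $1\le i\le K$,
\begin{equation}\label{eq:labels}
\widehat D-\Pi Y^i\Pi\ \text{ is invertible, with index }\ \beta^{-2}\rho(c^i)<1.
\end{equation}
Note that $\widehat D$ is then positive and invertible.

Next we obtain the matrices $Y^i$ from the resolvent of a single operator. Let $\vartheta$ be a continuous real function on $[0,1]$ that equals $h$ on the support of $\chi_h$, for $0\le h\le K$. For $\Theta>1$, define
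\[
W:=\Theta^{-\vartheta(e)},\qquad V_l:=U^l\sum_{h=0}^K\gamma_{lh}\,\chi_h(e)^{1/2}\,W^{1/2},\qquad E_i:=-\Theta^{-i-1/2},
\]
and let $V$ be the column with entries $V_l$. The operator $W-E_i$ is positive and invertible. On the support of $\chi_h$, the function $W/(W-E_i)$ equals $(1+\Theta^{h-i-1/2})^{-1}$. Consequently $V(W-E_i)^{-1}V^*\to Y^i$ in norm as $\Theta\to\infty$. We fix $\Theta$ so large that \eqref{eq:labels} remains true with $V(W-E_i)^{-1}V^*$ in place of $Y^i$.

Now define $X_l:=-(\beta_1+\sigma_ld_{j_l})^{-1}\pi_{j_l}$ and
\begin{equation}\label{eq:y}
y_1:=W-V^*\Pi\widehat D^{-1}\Pi V=W+\sum_{l=1}^rV_l^*X_lV_l\in\mathcal M.
\end{equation}
The two Schur complements of the block matrix
\[
\begin{pmatrix}W-E_i&V^*\Pi\\\Pi V&\widehat D\end{pmatrix}
\]
are $y_1-E_i$ and $\widehat D-\Pi V(W-E_i)^{-1}V^*\Pi$, and both diagonal blocks have index zero. By Lemma~\ref{lem:index}(ii), $y_1-E_i$ is invertible and
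\begin{equation}\label{eq:final}
\ind(y_1-E_i)=\beta^{-2}\rho(c^i),\qquad1\le i\le K.
\end{equation}
By Lemma~\ref{lem:chain}(ii), these are $K$ distinct numbers in $[0,1)$. The elements $W$ and $V_l$ lie in the unital $C^*$-algebra generated by $e$ and $e'$. We replace them in \eqref{eq:y} by polynomials in $e$ and $e'$ that are sufficiently close in norm, with $W$ self-adjoint. By Lemma~\ref{lem:index}(i), invertibility and \eqref{eq:final} are preserved.

To gain the factor $N$, let $\mathbf 1\in\C^N$ be the vector of ones and set
\[
y:=T\diag(1,\dots,N)\otimes1+\mathbf 1\mathbf 1^*\otimes y_1,
\]
where $T$ is large. Let $1\le h\le N$ and delete the $h$-th row and column from $y-hT-E_i$. The remaining block has index $h-1$ and an inverse of norm $O(T^{-1})$. The corresponding Schur complement is $y_1-E_i+O(T^{-1})$. For large $T$, Lemma~\ref{lem:index} shows that $\Lambda(y)$ contains the $NK$ distinct numbers $h-1+\beta^{-2}\rho(c^i)$. Hence $\I(y)\ge NK$.

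It remains to check that $y$ has the required form. We take
\[
x_j:=-(\beta_1+d_j)^{-1}\pi_j\quad(1\le j\le k),\qquad x_{k+1}:=e,\qquad x_{k+2}:=e'.
\]
These variables are free, and the law of $x_j$ consists of $n_j$ atoms for $j\le k$. If $\sigma_l=1$, then $X_l=x_{j_l}$. If $\sigma_l=-1$, a direct computation gives $X_l=x'_{j_l}$, where
\[
x_j':=\theta-\theta^2(\theta-x_j)^{-1},\qquad\theta:=-\frac1{2\beta_1}.
\]
Here $\theta-x_j$ is invertible because $\beta_1>C_M^2$. Thus $y$ is the value of a self-adjoint matrix polynomial $P$ at the variables $x_j$, $x_j'$, $e$ and $e'$. The channel $l$ contributes
\[
\Big(\overline{(V_l)_u}\,(V_l)_v\,\mathbf 1\mathbf 1^*\Big)_{u,v}
\]
to the matrix \eqref{eq:H} of its variable, where $(V_l)_u$ are the coefficients of $V_l$. This contribution is positive semidefinite of rank at most one. The matrices \eqref{eq:H} of $x_j$ and of $x_j'$ are therefore positive semidefinite, of ranks at most $p_j$ and $q_j$ respectively. If all $q_j$ vanish, no $x_j'$ occurs, and Theorem~\ref{thm:poly} gives $\I(y)=NK$. This proves Theorem~\ref{thm:sharp}.

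In general, take the pencil of Lemma~\ref{lem:lin} for $P$. The coefficient $a_j$ of $x_j$ is positive semidefinite of rank at most $p_j$. The coefficient of $x_j'$ can be written as $\Gamma_j\Gamma_j^*$, where $\Gamma_j$ has $q_j$ columns. For each $j$, we replace the term $\Gamma_j\Gamma_j^*\otimes x_j'$ by the constant $\theta\Gamma_j\Gamma_j^*$, and we border the pencil with the off-diagonal blocks $\theta\Gamma_j$ and $\theta\Gamma_j^*$ and the diagonal block $1_{q_j}\otimes(\theta-x_j)$. The new diagonal blocks are invertible, and eliminating them gives back the old pencil. The enlarged pencil in $x_1,\dots,x_{k+2}$ therefore realizes $y$. Up to zero blocks, its coefficient of $x_j$ is $a_j\oplus(-1_{q_j})$, which has at most $p_j$ positive and at most $q_j$ negative eigenvalues. Theorem~\ref{thm:rat}(i) now gives $\I(y)=NK$, which proves Theorem~\ref{thm:rat}(ii).
\end{proof}

\end{document}
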